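\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the global bifurcation of polygonal relative equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regular polygon of equal masses or vortices, with one more at its center, is
a relative equilibrium for every value of the central mass or circulation.
Garc\'{\i}a-Azpeitia and Ize proved that global branches with prescribed
dihedral symmetry bifurcate from it at explicit values of this parameter. This
note gives a short, self-contained proof of their theorem. Each vertex is
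displaced by a power of itself. These displacements give a real basis of every
fixed point space, and one formula gives the linearization on all of them. No
representation theory is needed, and only $2\times2$ determinants are computed.
A ring of dNLS oscillators is treated in the same way.

Keywords: relative equilibrium, $(n+1)$-body, $(n+1)$-vortex, dNLS, global
bifurcation, Brouwer degree.

MSC 37G40, 47H11, 70F10, 76B47
\end{abstract}

\section{Introduction}

Place $n$ unit masses at the vertices of a regular polygon and a mass $\mu$ at
its center, or do the same with point vortices. This configuration can rotate
rigidly. Garc\'{\i}a-Azpeitia and Ize \cite{GI} showed that, at explicit values
$\mu_k$, it gives rise to a global branch of relative equilibria having the
symmetry of a polygon with $\gcd(k,n)$ sides. Our aim is a simpler proof of this
result, which is stated in Section 4.1 of \cite{GI} and is
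Theorem~\ref{main} below.

Most of the work in \cite{GI} concerns the Hessian. It is assembled from its
$2\times2$ submatrices, complexified, put in block form by Schur's lemma,
returned to real coordinates and restricted to fixed point spaces. The central
body needs a $3\times3$ block, and the sign of a coefficient is found from a
recurrence among trigonometric sums. All these steps can be avoided by
displacing each vertex $a_j\in\C$ by a power $a_j^{1+k}$. The real combinations
of these displacements already have the required reflection symmetry. The
linearization couples $k$ only with $-k$, and it is computed directly from one
summation identity. Working modulo translations removes the $3\times3$ block.
Finally, the local bifurcation follows from the global one, so the degree is
used only once.

The Fourier analysis of the ring goes back to Maxwell \cite{Ma}; see also
Moeckel \cite{Mo}. Degenerate central masses were found by Palmore \cite{Pa},
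and local branches by Meyer and Schmidt \cite{MS}. Zhou and Xia \cite{ZX} have
recently rederived the Newtonian blocks by representation theory, and \cite{GPW}
gives a general local criterion for exact symmetry. Complex coordinates are used
for the stability of the ring in \cite{VK}. The computation closest to ours is
that of Hu and Wu \cite[Section 7]{HW}, who obtain Newtonian Fourier blocks from
the case $\alpha=2$ of formula (\ref{Dg}) below. The quotient by translations
amounts to the classical heliocentric coordinates. The plan of applying Brouwer
degree in fixed point spaces, and the test for maximal symmetry, come from
\cite{GI}. The degree argument is that of Rabinowitz \cite{Ra}, and we give it in
full.

The rest of this introduction sets the problem. Section two describes the fixed
point spaces, Section three contains the degree argument, and Section four
computes the determinants and completes the proof. The last section treats the
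dNLS lattice.

\subsection{General problem}

Let $n\geq3$, $\alpha\geq1$ and $\alpha_\pm=(\alpha\pm1)/2$. A configuration is
a point $x=(x_*,(x_j)_{j\in\Z_n})$ of $\C^{n+1}$, where $*$ labels the central
body. The masses, or circulations, are $m_*=\mu\in\R$ and $m_j=1$ for
$j\in\Z_n$. For $j$ and $l$ running over all the $n+1$ bodies, set
\[
F_j(x,\mu)=\omega x_j-\sum_{l\neq j}m_l\,g(x_j-x_l),\qquad
g(z)=\frac{z}{|z|^{\alpha+1}} .
\]
The relative equilibria are the zeros of
\[
f=MF,\qquad M=\operatorname{diag}(\mu,1,\dots,1),
\]
which is the gradient $\nabla V$ of \cite{GI}. Vortices correspond to
$\alpha=1$, with angular speed $\omega$, and Newtonian bodies to $\alpha=2$,
with angular speed $\sqrt\omega$.

Let $\zeta=2\pi/n$, $a_j=e^{ij\zeta}$ and $a=(0,(a_j))$. For $k\in\Z$ define
\[
s_k=\sum_{l=1}^{n-1}\frac{1-\cos kl\zeta}{|1-a_l|^{\alpha+1}},
\]
so that $s_k=s_{-k}=s_{k+n}$ and $s_0=0$. Factoring out $a_j^k$ and pairing the
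indices $j+l$ and $j-l$, we get
\begin{equation}\label{sum}
\sum_{l\in\Z_n\setminus\{j\}}\frac{a_j^k-a_l^k}{|a_j-a_l|^{\alpha+1}}
=s_k\,a_j^k .
\end{equation}
From now on $\omega=\mu+s_1$. Then (\ref{sum}) with $k=1$, together with
$\sum a_l=0$, gives $F(a,\mu)=0$ for every $\mu$.

\section{Fixed point spaces}

The maps $F$ and $f$ commute with the group $\Gamma=S_n\times O(2)$, which
relabels the ring and rotates or reflects the plane. For a divisor $h$ of $n$,
let $\tilde D_h\subset\Gamma$ be generated by
\[
(x_*,x_j)\mapsto(\bar x_*,\bar x_{-j})\quad\text{and}\quad
(x_*,x_j)\mapsto e^{-2\pi i/h}(x_*,x_{j+n/h}).
\]
Thus $\tilde D_h\subset\tilde D_p$ exactly when $h\mid p$. Let $W_h$ be the real
vector space of the points fixed by $\tilde D_h$, and let $\Omega_h\subset W_h$
consist of those without collisions. Then $a\in\Omega_h$, and $F$ and $f$ map
$\Omega_h\times\R$ into $W_h$. Put
\[
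u_k=(0,(a_j^{1+k}))\quad(k\in\Z_n),\qquad \one=(1,\dots,1).
\]

\begin{proposition}\label{basis}
The vectors $u_k$ with $h\mid k$, together with $\one$ if $h=1$, form a real
basis of $W_h$.
\end{proposition}

\begin{proof}
By Fourier inversion, $\one,u_0,\dots,u_{n-1}$ is a complex basis of
$\C^{n+1}$. The first generator is antilinear and fixes each of these vectors.
The second is linear, and multiplies $u_k$ by $e^{2\pi ik/h}$ and $\one$ by
$e^{-2\pi i/h}$.
\end{proof}

As in \cite{GI}, every copy of the polygon counts as a trivial solution. So we
set $A=\Gamma a\cap W_h$ and $T=A\times\R$, and we call the other zeros of $f$
nontrivial. Define
\[
\Delta_h(\mu)=\det\big(D_xf(a,\mu)|_{W_h}\big).
\]

\begin{proposition}\label{copies}
The set $A$ is finite, and $\det(D_xf(a',\mu)|_{W_h})=\Delta_h(\mu)$ for all
$a'\in A$.
\end{proposition}

\begin{proof}
Since $a'_0$ is real, $a'_j=\pm a_{\sigma(j)}$ for one sign and some permutation
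$\sigma$. Since $a'\in W_h$, this permutation commutes with $j\mapsto-j$ and
with $j\mapsto j+n/h$. Hence the symmetry $x\mapsto\pm(x_*,x_{\sigma(j)})$
preserves $W_h$, takes $a$ to $a'$, and conjugates the two derivatives.
\end{proof}

\section{Bifurcation theorem}

The \emph{local degree} at an isolated zero $\nu$ of $\Delta_h$ is, for small
$\varepsilon>0$,
\[
\eta_h(\nu)=\sgn\Delta_h(\nu-\varepsilon)-\sgn\Delta_h(\nu+\varepsilon).
\]
Fix an isolated zero $\mu_0$ of $\Delta_h$. Let $S$ be the closure in
$\Omega_h\times\R$ of the set of nontrivial zeros, with the point $(a,\mu_0)$
adjoined. The \emph{branch} $C$ is the connected component of $(a,\mu_0)$ in
$S$. It is \emph{admissible} if it is compact. Otherwise $\mu$ or $x$ is
unbounded on $C$, or $C$ approaches a collision.

\begin{definition}\label{def}
There is a \emph{global bifurcation from $\mu_0$ with symmetry $\tilde D_h$} if
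the following hold.
\begin{itemize}
\item[(a)] Nontrivial points of $C$ accumulate at $(a,\mu_0)$.
\item[(b)] If $C$ is admissible, it returns to $T$ at a parameter different
from $\mu_0$.
\item[(c)] If $C$ is admissible and meets $T$ only at isolated zeros of
$\Delta_h$, then $C\cap T$ is finite and
$\sum_{(a',\nu)\in C\cap T}\eta_h(\nu)=0$.
\end{itemize}
The symmetry is \emph{maximal} if no nontrivial zero near $(a,\mu_0)$ is fixed
by a larger group $\tilde D_p$.
\end{definition}

For masses and vortices $\Delta_h$ will be a nonzero polynomial, so (c) applies
to every admissible branch.

We shall use the excision, additivity and homotopy invariance of the Brouwer
degree, and that the index of a nondegenerate zero is the sign of its Jacobian
\cite[Chapter 1]{De}. We also need one fact of general topology: a compact
component of a locally compact metric space has arbitrarily small neighborhoods
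which are both open and compact \cite[Appendix to Chapter 13]{Re}.

\begin{theorem}\label{bif}
Property {\rm(c)} always holds. If $\Delta_h$ changes sign at $\mu_0$, there is
a global bifurcation from $\mu_0$ with symmetry $\tilde D_h$. The symmetry is
maximal if $\Delta_p(\mu_0)\neq0$ whenever $h\mid p\mid n$ and $p\neq h$.
\end{theorem}

\begin{proof}
By the implicit function theorem, $S$ meets $T$ only at zeros of $\Delta_h$. So,
under the hypotheses of (c), the points of $C\cap T$ are isolated in $S\cap T$.
Hence they are finite in number, and there is a compact set $K\supset C$, open
in $S$, with $K\cap T=C\cap T$. Let
\[
K_\mu=\{x:(x,\mu)\in K\},\qquad r(\mu)=\#(K_\mu\cap A).
\]
The zero set of $f$ is $S\cup T$, and $S\setminus K$ is closed. Therefore each
$K_\nu$ has an open neighborhood $U_\nu$, with compact closure in $\Omega_h$,
such that $\bar U_\nu$ contains no other zero of $f(\cdot,\nu)$. For all but
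finitely many $\mu$ we have $r(\mu)=0$, and then we define
$\chi(\mu)=\deg(f(\cdot,\mu),U_\mu)$.

Fix $\nu\in\R$. For $\mu$ near $\nu$, by compactness, $K_\mu\subset U_\nu$ and
the zeros of $f(\cdot,\mu)$ in $\bar U_\nu$ form the set
$K_\mu\cup(K_\nu\cap A)$. None lies on the boundary, so
$\deg(f(\cdot,\mu),U_\nu)$ is constant near $\nu$. For $\mu\neq\nu$, additivity
gives
\[
\deg(f(\cdot,\mu),U_\nu)=\chi(\mu)+r(\nu)\sgn\Delta_h(\mu).
\]
Thus $\chi$ is locally constant, except for a jump $r(\nu)\eta_h(\nu)$ at each
$\nu$ with $r(\nu)\neq0$. Since $K$ is compact, $\chi(\mu)=0$ for large $|\mu|$.
The jumps therefore add up to zero, which is (c).

Now let $\eta_h(\mu_0)\neq0$. An admissible branch meeting $T$ only at the
parameter $\mu_0$ would contradict (c), and this proves (b). In particular the
connected set $C$ is not a single point. As $(a,\mu_0)$ is isolated in
$S\cap T$, we get (a). The last assertion is the implicit function theorem in
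$W_p$.
\end{proof}

\section{Spectral analysis}

It remains to compute $\Delta_h$. Let $L=D_xF(a,\mu)$, and put
\[
p_k=s_1+\alpha_-s_k,\qquad \beta_k=\alpha_+(s_k-s_1).
\]
For $k\in\Z_n$, let $e_{1}=n\alpha_+$, $e_{-1}=n\alpha_-$ and $e_k=0$ otherwise.

\begin{proposition}\label{lin}
We have $L\one=\omega\one$ and
\begin{equation}\label{L}
Lu_k=(\alpha_+\mu+p_{k+1})\,u_k+(\alpha_+\mu-\beta_k)\,u_{-k}
+e_k\,(u_{-1}-\one).
\end{equation}
\end{proposition}

\begin{proof}
A translation does not change the differences $x_j-x_l$, so $L\one=\omega\one$.
Differentiating $g(z)=z^{-\alpha_-}\bar z^{-\alpha_+}$, we obtain
\begin{equation}\label{Dg}
-Dg(z)w=|z|^{-\alpha-1}\Big(\alpha_-w+\alpha_+\frac{z}{\bar z}\,\bar w\Big).
\end{equation}
The vector $Lu_k$ is $\omega u_k$ plus the contributions (\ref{Dg}) of the pairs
of bodies.

For two vertices, $z=a_j-a_l$ and $w=a_j^{1+k}-a_l^{1+k}$. Since
$z/\bar z=-a_ja_l$,
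\[
\frac{z}{\bar z}\,\bar w=a_j^{-k}(a_j-a_l)-a_j\,(a_j^{-k}-a_l^{-k}).
\]
So, by (\ref{sum}), the other vertices contribute
$\alpha_-s_{k+1}a_j^{1+k}-\beta_ka_j^{1-k}$ to the coordinate $j$.

For a vertex and the center, $z=a_j$ and $w=a_j^{1+k}$, and (\ref{Dg}) equals
$\alpha_-a_j^{1+k}+\alpha_+a_j^{1-k}$. This enters the coordinate $j$ with
weight $\mu$, and the central coordinate with weight $-1$. Summing over $j$, the
central coordinate is $-e_k$. Since $u_{-1}-\one=(-1,0,\dots,0)$ and
$\omega+\alpha_-\mu=\alpha_+\mu+s_1$, formula (\ref{L}) follows.
\end{proof}

Modulo $\one$, therefore, $L$ preserves the span of $u_k$ and $u_{-k}$. Its
matrix there, for $k=1$ and for $2\leq k<n/2$ respectively, is
\[
\begin{pmatrix}
\alpha_+\mu+p_2 & \alpha_+\mu\\
\alpha_+(\mu+n) & \alpha_+\mu+s_1+\alpha_-n
\end{pmatrix},\qquad
\begin{pmatrix}
\alpha_+\mu+p_{k+1} & \alpha_+\mu-\beta_k\\
\alpha_+\mu-\beta_k & \alpha_+\mu+p_{k-1}
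\end{pmatrix}.
\]
In both determinants the terms in $\mu^2$ cancel, leaving $b_k\mu+c_k$ with
\begin{align*}
b_1&=\alpha_+(p_2+s_1-n), & c_1&=p_2(s_1+\alpha_-n)>0,\\
b_k&=\alpha_+(p_{k+1}+p_{k-1}+2\beta_k), & c_k&=p_{k+1}p_{k-1}-\beta_k^2 .
\end{align*}
The second line also defines $b_k$ and $c_k$ for $k=n/2$.

\subsection{General potential}

\begin{proposition}\label{det}
We have $b_k>0$ for $2\leq k\leq n/2$. Up to a positive constant factor,
\begin{equation}\label{Delta}
\Delta_h(\mu)=\omega\prod_{1\leq k\leq n/2,\ h\mid k}(b_k\mu+c_k)\cdot
\begin{cases}\mu\omega & \text{if } h=1,\\ 1 & \text{if } h>1.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Insert the definition of the sums $s_k$ in $b_k$, and use
$\cos(k+1)\theta+\cos(k-1)\theta=2\cos k\theta\cos\theta$ and
$\alpha_+=1+\alpha_-$. This gives
\[
b_k=2\alpha_+\sum_{l=1}^{n-1}
\frac{(1-\cos kl\zeta)\,\big(1+\alpha_-(1+\cos l\zeta)\big)}
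{|1-a_l|^{\alpha+1}}>0 .
\]
In the basis of Proposition~\ref{basis}, $L|_{W_h}$ is block triangular. Besides
the $2\times2$ blocks above, there are the following eigenvectors. The vector
$u_0$ has eigenvalue $2\alpha_+\omega$. If $k=n/2$, then $p_{k+1}=p_{k-1}$, and
$u_k=u_{-k}$ has eigenvalue
\[
2\alpha_+\mu+p_{k+1}-\beta_k=\frac{2\alpha_+}{b_k}\,(b_k\mu+c_k).
\]
If $h=1$, there is also $\one$, with eigenvalue $\omega$. Finally
$D_xf(a,\mu)=ML$, where $M$ has determinant $\mu$ on $W_1$ and is the identity
on $W_h$ for $h>1$.
\end{proof}

The critical values are
\[
\mu_k=-c_k/b_k,\qquad 1\leq k\leq n/2 .
\]
They are those of \cite{GI}, whose coefficients $a_k,b_k$ are our $c_k,b_k$ for
$k\geq2$ and $2c_1,2b_1$ for $k=1$. If $b_1=0$, there is no $\mu_1$, and the
corresponding factor in (\ref{Delta}) is a positive constant.

\begin{theorem}[Garc\'{\i}a-Azpeitia and Ize]\label{main}
Let $1\leq k\leq n/2$ and $h=\gcd(k,n)$. Assume that $\mu_k\notin\{-s_1,0\}$,
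and that $\mu_k\neq\mu_j$ for every multiple $j\neq k$ of $h$ in $[1,n/2]$. Then
a global bifurcation of relative equilibria, with maximal symmetry
$\tilde D_h$, takes place from $\mu_k$.
\end{theorem}

\begin{proof}
By hypothesis, $b_k\mu+c_k$ is the only factor of (\ref{Delta}) which vanishes
at $\mu_k$. So $\Delta_h$ changes sign there. If $h\mid p\mid n$ and $p\neq h$,
then $p$ does not divide $k$. Hence $\Delta_p$ contains only the other factors,
and $\Delta_p(\mu_k)\neq0$. Now apply Theorem~\ref{bif}.
\end{proof}

\begin{remark}\label{zero}
The hypothesis $\mu_k\neq0$ can be dropped. Indeed, the same proof applies to
$F$, whose determinant is (\ref{Delta}) without the factor $\mu$. For $h>1$ the
maps $F$ and $f$ agree on $\Omega_h\times\R$. For $h=1$ and $\mu_k=0$, the
branch of $f$ contains that of $F$. It is inadmissible, because at $\mu=0$ the
central body may slide along the real axis into a vertex.
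\end{remark}

\subsection{$(n+1)$-vortex potential}

For $\alpha=1$ and $1\leq k\leq n/2$, Parseval's identity gives
\[
2s_k=\sum_{l=1}^{n-1}|1+a_l+\dots+a_l^{k-1}|^2=nk-k^2 .
\]
Here $\alpha_-=0$ and $\alpha_+=1$, so that
\[
\mu_1=s_1^2=\frac{(n-1)^2}{4},\qquad
\mu_k=\frac{s_k}{2}-s_1=\frac{k(n-k)}{4}-\frac{n-1}{2}\quad(k\geq2).
\]
The values $\mu_k$ with $k\geq2$ increase strictly with $k$, and lie between
$-s_1$ and $n^2/16<\mu_1$. Theorem~\ref{main} gives the following result, with
Remark~\ref{zero} covering the value $\mu_3=0$ for $n=7$.

\begin{theorem}
In the vortex problem, for all $n\geq3$ and $1\leq k\leq n/2$, there is a global
bifurcation from $\mu_k$ with maximal symmetry $\tilde D_{\gcd(k,n)}$.
\end{theorem}

\subsection{$(n+1)$-body potential}

For $\alpha=2$, Theorem~\ref{main} applies to each positive $\mu_k$ which
differs from the other critical masses. For example, $n=3$ gives Palmore's value
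$\mu_1=(81+64\sqrt3)/249$. For general $n$, the signs and the distinctness of
the $\mu_k$ are assumed in \cite{GI} on numerical evidence. Under the same
assumption, which we do not examine here, the Newtonian theorem of \cite{GI} is
a special case of Theorem~\ref{main}.

\section{dNLS}

Let $\varphi$ be a real function of class $C^1$. The standing waves
$q_j=\mu e^{i\omega t}x_j$ of the lattice
$i\dot q_j=\varphi(|q_j|^2)q_j+q_{j+1}-2q_j+q_{j-1}$, $j\in\Z_n$, are given by
the zeros of
\[
f_j(x,\mu)=\big(\omega+\varphi(\mu^2|x_j|^2)\big)x_j+x_{j+1}-2x_j+x_{j-1}.
\]
The polygon $a$ is a zero for $\omega=2-2\cos\zeta-\varphi(\mu^2)$. Sections two
and three apply once we delete $x_*$ and $\one$, replace $S_n$ by its dihedral
subgroup, and take $\Omega_h=W_h$. In the proof of Proposition~\ref{copies} one
now has $\sigma(j)=\pm j$.

\subsection{General potential}

Let $n\geq5$, as in \cite{GI}, and put $\lambda(\mu)=\mu^2\varphi'(\mu^2)$.
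Differentiation gives
\[
D_xf(a,\mu)u_k=\big(\lambda+2\cos(k+1)\zeta-2\cos\zeta\big)u_k+\lambda u_{-k}.
\]
For $1\leq k<n/2$, the determinant on the span of $u_k$ and $u_{-k}$ is
therefore
\[
4\cos\zeta\,(1-\cos k\zeta)(\delta_k-\lambda),\qquad\text{where }
\delta_k=\frac{\cos2\zeta-\cos k\zeta}{\cos\zeta}.
\]
The eigenvalues on $u_0$ and, for even $n$, on $u_{n/2}$ are $2\lambda$ and
$2(\lambda-\delta_{n/2})$. Hence $\Delta_h$ is a nonzero constant multiple of
\[
\lambda\prod_{1\leq k\leq n/2,\ h\mid k}(\lambda-\delta_k),
\qquad\text{with }\delta_1<\delta_2=0<\delta_3<\cdots .
\]

\begin{theorem}\label{dnls}
Let $1\leq k\leq n/2$ and $h=\gcd(k,n)$. If $\lambda-\delta_k$ changes sign at
an isolated zero $\mu_0$, there is a global bifurcation from $\mu_0$ with
symmetry $\tilde D_h$. The symmetry is maximal if $k\neq2$.
\end{theorem}

\begin{proof}
For $k\neq2$ only one factor vanishes at $\mu_0$, and we argue as in
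Theorem~\ref{main}. For $k=2$, the determinant $\Delta_n=2\lambda$ changes sign,
so (a) and (b) of Definition~\ref{def} hold in $W_n$. They pass to the branch in
$W_h$, which contains the branch in $W_n$. Property (c) always holds.
\end{proof}

\subsection{Cubic and saturable potentials}

For $\varphi(s)=s$ we have $\lambda=\mu^2$. So Theorem~\ref{dnls} applies at the
amplitude $\sqrt{\delta_k}$ for each $3\leq k\leq n/2$.

For $\varphi(s)=(1+s)^{-1}$, the function $\lambda=-\mu^2/(1+\mu^2)^2$ decreases
from $0$ to $-1/4$ on $[0,1]$, and then increases towards $0$. The inequality
$\delta_1>-1/4$ means $8\cos^2\zeta-3\cos\zeta-4>0$, that is, $n\geq16$. For
these $n$ there are two global bifurcations with maximal symmetry $\tilde D_1$,
one from an amplitude in $(0,1)$ and one from an amplitude in $(1,\infty)$.

\end{document}
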